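\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\mo}{\mathcal{M}^{\circ}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Rational bridges and the Kodaira dimension of $\overline{\mathcal{M}}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how effective divisors on $\mbar_{g,n}$ vanish along the codimension two strata where a marked point lies on a rational bridge. We deduce that $\mbar_{12,8}$, $\mbar_{13,7}$ and $\mbar_{14,5}$ are uniruled. We also prove that $\mbar_{12,9}$ is not of general type. Combined with a theorem of Kad{\i}k\"oyl\"u, this shows that $\mbar_{12,n}$ is of general type exactly when $n\geq 10$.
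\end{abstract}

\maketitle

\section{Introduction}

For a fixed genus $4\leq g\leq 16$, the moduli space $\mbar_{g,n}$ is uniruled when $n$ is small and of general type when $n$ is large. Locating the transition is a basic problem in the birational geometry of moduli of curves. It gets much harder from genus $12$ on, because the general curve no longer lies on a K3 surface. The ranges available in the literature for the first three such genera are the following.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
\rule{0pt}{2.6ex} & $\mbar_{12,n}$ & $\mbar_{13,n}$ & $\mbar_{14,n}$\\ \hline
Uniruled & $n\leq 7$ & $n\leq 4$ & $n\leq 3$\\ \hline
General type & $n\geq 10$ & $n\geq 9$ & $n\geq 10$\\ \hline
\end{tabular}
\end{center}
The first row is the main theorem of Agostini and Barros \cite{AB}, who also bound the Kodaira dimension of $\mbar_{12,8}$ by $\dim\mbar_{12,8}-2$. The second row, which improves on work of Logan \cite{Lo}, comes from \cite{Ka}, \cite{FJP} and \cite{F} respectively. In higher genus, Farkas and Verra \cite{FV2} have recently shown that $\mbar_{16}$ is uniruled.

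Our main result extends the first row in each of the three genera.

\begin{theorem}\label{thm1}
The moduli spaces $\mbar_{12,n}$ for $n\leq 8$, $\mbar_{13,n}$ for $n\leq 7$ and $\mbar_{14,n}$ for $n\leq 5$ are uniruled.
\end{theorem}

In genus $12$ this leaves only $n=9$, for which we prove the following.

\begin{theorem}\label{thm2}
The moduli space $\mbar_{12,9}$ is not of general type. Hence $\mbar_{12,n}$ is of general type if and only if $n\geq 10$.
\end{theorem}

We have not been able to decide whether $\mbar_{12,9}$ is uniruled, and we do not prove that the ranges in Theorem \ref{thm1} are optimal.\\

By \cite{BDPP}, uniruledness follows once the canonical class is known not to be pseudo-effective. The idea of testing it on curves inside the boundary goes back to Chang and Ran \cite{CR}. In \cite{AB} it is applied to pencils on K3 surfaces of genus $11$ with two base points glued together. We go one step deeper into the boundary, to the locus $B_i$ where the $i$-th marked point has fallen into a node. In $\mbar_{12,8}$ this locus is swept out by K3 pencils of canonical degree $-1$, so that pluricanonical divisors must vanish along it. These pencils can be made to meet a second locus $B_j$. The multiplicity along $B_i$ is then strictly larger than the one along $B_j$, which is absurd by symmetry. A comparison of multiplicities along two uniruled \emph{divisors} was used earlier by Farkas and Verra \cite{FV1,FV2}.

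In genus $13$ and $14$ we iterate the argument. It then forces a high order of vanishing where two marked points collide, higher than the geometry of $C^n$ allows. In $\mbar_{12,9}$ the pencils have canonical degree zero, and the general one meets no second locus $B_j$. There we study instead four pencils through a common point, whose relative position is controlled by the Wahl map. No computer calculation is needed.\\

The paper is organized as follows. Section \ref{sec:principle} describes leading terms of sections along bridges and diagonals. Section \ref{sec:K3} contains the basic inequality in genus $11$, and Section \ref{sec:sym} the bounds on $C^n$. Theorem \ref{thm1} is proved in Section \ref{sec:main} and Theorem \ref{thm2} in Section \ref{sec:nine}. We work over $\cc$.

\section{A general principle}\label{sec:principle}

Let $g\geq 11$ and let $\mo_{g,n}\subset\mbar_{g,n}$ be the open substack of curves without separating nodes. It is smooth, its only boundary divisor is $\Delta_{\rm irr}$, and its reducible curves form a locus of codimension at least two. We write $\delta=\delta_{\rm irr}$. A \emph{form of type} $(a,b;c_1,\dots,c_n)$ is a nonzero section $s$ of the line bundle
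\[ a\lambda-b\delta+\sum_{i=1}^n c_i\psi_i \]
on $\mo_{g,n}$. It is \emph{symmetric of type} $(a,b,c)$ if all $c_i$ equal $c$ and $s$ is invariant under permutations of the markings. The canonical class of the coarse moduli space restricts to $13\lambda-2\delta+\sum\psi_i$. We refer to \cite{ACG} for this and for the other standard facts on $\mbar_{g,n}$ used below.

\begin{lemma}\label{lem:criterion}
Let $\varphi$ be a linear function such that $\varphi(a,b,c)\geq0$ whenever $\mo_{g,n}$ carries a symmetric form of type $(a,b,c)$ with $c>0$.
\begin{enumerate}
\item[(i)] If $\varphi(13,2,1)<0$, then $\mbar_{g,n}$ is uniruled.
\item[(ii)] If $\varphi(13,2,1)=0$ and $\varphi(1,0,0)>0$, then $\mbar_{g,n}$ is not of general type.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mbar_{g,n}$ is not uniruled, the canonical class of a resolution is pseudo-effective by \cite{BDPP}, and so is its pushforward $K$. Let $A$ be a symmetric ample class. For every rational $\varepsilon>0$, some multiple of $K+\varepsilon A$ has a nonzero section. The product of its translates under the symmetric group restricts to a symmetric form. Letting $\varepsilon\to0$ gives $\varphi(13,2,1)\geq0$. If $\mbar_{g,n}$ is of general type, then $K-\varepsilon\lambda$ is big for small $\varepsilon>0$, and in the same way $\varphi(13-\varepsilon,2,1)\geq 0$.
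\end{proof}

Our inequalities will be expressed in terms of the number
\[
E(s)=\begin{cases}12a-84b+\sum c_i&\text{if } g=11,\\ 12a-(94-g)b+\sum c_i&\text{if } g\geq12.\end{cases}
\]

\subsection{Bridges}
Fix an index $i$, and label the markings on $\mo_{g-1,n+1}$ by $x_j$ for $j\neq i$ and by $y,z$. Let
\[ \theta_i\colon\mo_{g-1,n+1}\longrightarrow\mo_{g,n} \]
be the map that joins $y$ and $z$ by a rational curve carrying the marking $x_i$, and let $B_i$ be its image. The map $\theta_i$ is unramified with conormal bundle $\psi_y\oplus\psi_z$, and
\begin{equation}\label{eq:pullback}
\theta_i^*\lambda=\lambda,\qquad \theta_i^*\delta=\delta-\psi_y-\psi_z,\qquad \theta_i^*\psi_i=0,\qquad\theta_i^*\psi_j=\psi_j\quad(j\neq i).
\end{equation}
Locally the image of $\theta_i$ is given by $\xi_i=\eta_i=0$, where $\xi_i,\eta_i$ are the smoothing parameters of the two nodes on the bridge.

A family of irreducible nodal curves with $n$ disjoint sections defines, by stabilization, a morphism to $\mo_{g,n}$, even if the sections pass through nodes. It meets $B_i$ where $x_i$ is a node. If the family has local equation $uv=q$ there, then $\xi_i$ and $\eta_i$ are, in some order, the coordinates $u(x_i)$ and $v(x_i)$. In particular $\xi_i\eta_i=q$.

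Given a form $s$, complete $\xi_i,\eta_i$ to a system of local coordinates and write $s=\sum s_{\alpha\beta}\,\xi_i^\alpha\eta_i^\beta$. The monomials with $s_{\alpha\beta}\neq0$ generate the smallest monomial ideal in $\xi_i,\eta_i$ that contains $s$. This ideal is independent of the coordinates, as $\xi_i,\eta_i$ are unique up to units. By connectedness it is also independent of the point of $\mo_{g-1,n+1}$. We call the exponents of its minimal generators the \emph{leading exponents} of $s$ along $B_i$, and we set
\[ m_i(s)=\min(\alpha+\beta),\qquad m_i'(s)=\min(\alpha+2\beta), \]
with the minima taken over the leading exponents. Thus $m_i(s)$ is the multiplicity of $s$ along $B_i$. Exchanging $y$ and $z$ shows that the set of leading exponents is symmetric. Hence $m_i'(s)$ is also the minimum of $2\alpha+\beta$, and
\begin{equation}\label{eq:mm}
2m_i'(s)\leq 3m_i(s).
\end{equation}

\begin{lemma}\label{lem:bridge}
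Let $s$ be a form of type $(a,b;c_1,\dots,c_n)$ and let $(\alpha,\beta)$ be a leading exponent along $B_i$. Then $\bar s=s_{\alpha\beta}$ is a form on $\mo_{g-1,n+1}$ with the same $a$, $b$ and $c_j$ for $j\neq i$, and with
\[ c_y=b+\alpha,\qquad c_z=b+\beta. \]
Moreover $m_j(\bar s)\geq m_j(s)$ and $m_j'(\bar s)\geq m_j'(s)$ for all $j\neq i$.
\end{lemma}

\begin{proof}
Let $I$ be the monomial ideal above. The quotient of $I$ by $(\xi_i,\eta_i)I$ and by the other minimal generators is the line bundle $\alpha\psi_y+\beta\psi_z$ on $\mo_{g-1,n+1}$. The coefficient $\bar s$ is the image of $s$ in the corresponding twist of this quotient, so its type is given by \eqref{eq:pullback}. At a curve with both bridges, $\xi_i,\eta_i,\xi_j,\eta_j$ are part of a coordinate system. Every monomial in $\xi_j,\eta_j$ that occurs in $\bar s$ therefore occurs in $s$.
\end{proof}

\subsection{Diagonals}
We will also let two markings collide.

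\begin{lemma}\label{lem:diagonal}
Suppose that $\mo_{g,n}$ carries a symmetric form of type $(a,b,c)$, with $n\geq2$. Then there is an integer $\mu$ with the following properties.
\begin{enumerate}
\item[(i)] There is a form of type $(a,b;2c+\mu,c,\dots,c)$ on $\mo_{g,n-1}$.
\item[(ii)] If $\mu\geq0$ and $C$ is a general curve of genus $g$, then $(K_C^{c})^{\boxtimes n}$ has a nonzero symmetric section vanishing to order $\mu$ along every diagonal $x_i=x_j$ of $C^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $n$-fold fiber product of the smooth locus of the universal curve over the stack of irreducible stable curves of genus $g$. The complement of the diagonals is the locus of irreducible curves in $\mo_{g,n}$, and there $\psi_i$ agrees with the relative cotangent bundle $\omega_i$ of the $i$-th factor. So the form is a rational section of $a\lambda-b\delta+c\sum\omega_i$, regular away from the diagonals. Let $\mu$ be its order along $x_1=x_2$. This is a smooth divisor with conormal bundle $\omega_1$. The leading coefficient along it is therefore a section of the bundle in (i) over the irreducible curves of $\mo_{g,n-1}$, and it extends across the remaining locus of codimension two. Restriction to a general fiber $C^n$ gives (ii).
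\end{proof}

\section{Pencils on K3 surfaces of genus $11$}\label{sec:K3}

Let $(S,H)$ be a very general polarized K3 surface of genus $11$. Its Picard group is generated by $H$, so all curves in $|H|\cong\pp^{11}$ are integral. We use the following well-known facts.
\begin{itemize}
\item[(a)] The smooth curves in $|H|$ dominate $\mathcal M_{11}$ as $(S,H)$ varies \cite{MM}.
\item[(b)] The curves in $|H|$ of geometric genus at most $11-k$ form a family of dimension at most $11-k$, see \cite{DS}. The singular curves form an irreducible hypersurface whose general member has a single node. In particular, the curves that are worse than nodal have codimension at least two.
\item[(c)] On a pencil of nodal curves in $|H|$, marked at base points, the classes $\lambda,\delta,\psi_i$ have degrees $12,84,1$ respectively.
\end{itemize}

To state the inequalities uniformly, we call a \emph{term of weight} $k$ an expression $G$ of the following kind:
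\[ G=0\quad(k=0),\qquad G=m_j\quad(k=1),\qquad G=m_j+m_l\ \text{ or }\ G=m_j'\quad(k=2), \]
where $j\neq l$ are markings.

\begin{proposition}\label{prop:11}
Let $k\in\{0,1,2\}$ and let $s$ be a form on $\mo_{11,9-k}$. For every marking $i$ and every term $G$ of weight $k$ not involving $i$, we have
\[ E(s)\geq m_i(s)+G(s). \]
\end{proposition}

\begin{proof}
Set $n=9-k$, choose general points $x_1,\dots,x_n\in S$, and let $V\subset H^0(S,H)$ be the space of sections vanishing at them. It has dimension $12-n$. By (b), the moduli map $\pp(V)\dashrightarrow\mo_{11,n}$ is defined away from codimension two. By (a) and (c), the form $s$ pulls back to a nonzero homogeneous polynomial $F$ of degree $E(s)$ on $V$.

Let $V_j\subset V$ be the subspace of curves singular at $x_j$. An intersection $V'$ of $r$ of these subspaces has codimension at most $2r$. If $V'\neq0$, then varying the points and using (b) gives
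\[ 2n+\dim V'-1\leq(11-r)+(n-r). \]
Thus $\dim V'=\max(0,12-n-2r)$. The variety of pointed curves in $|H|$ that are singular at the $j$-th point is irreducible, so the general member of $V_j$ has a node at $x_j$ and no other singularity. It maps to $B_j$, and hence $F$ vanishes to order at least $m_j(s)$ along $V_j$.

This settles $n=9$. If $n=8$, then $V=V_1\oplus V_2$, and restricting $F$ to a general line that meets $\pp(V_1)$ and $\pp(V_2)$ gives $E(s)\geq m_1(s)+m_2(s)$.

Let $n=7$. The annihilators of $V_1,V_2,V_3$ are pairwise independent planes that span the five-dimensional space $V^*$. So they have bases $(\ell_j,\ell_j')$ whose only linear relation is $\ell_1+\ell_2+\ell_3=0$. The lines $\{\ell'_j=t_j\ell_j,\ j=1,2,3\}$, for $t\in\cc^3$, cover a dense subset of $\pp(V)$ and meet the three planes $\pp(V_j)$ in three distinct points. Hence $E(s)\geq m_1(s)+m_2(s)+m_3(s)$.

It remains to show that $E(s)\geq m_1'(s)+m_2(s)$ when $n=7$. For $f\in V_1$, let $Q_f$ be the quadratic part of $f$ at $x_1$, and let $f_0$ span $V_1\cap V_2$. A triple point lowers the geometric genus by at least three. If the kernel of $f\mapsto Q_f$ has dimension $r>0$, the count above therefore gives $14+r-1\leq 8+6$. So this map has rank at least two. Similarly $Q_{f_0}\neq0$, since otherwise $14\leq 7+5$.

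Choose general $f\in V_1$ and $h\in V_2$. The tangent direction $\tau$ of $\{h=0\}$ at $x_1$ is general, because $V=V_1+V_2$. Put
\[ \rho=Q_f(\tau)/Q_{f_0}(\tau),\qquad f'=f-\rho f_0,\qquad h'=h+\rho f_0. \]
Since $f'+h'=f+h$ is general in $V$, the polynomial $F$ does not vanish identically on the pencil $f'+th'$. Since $Q_f$ is not proportional to $Q_{f_0}$, the number $\rho$ varies with $h$, so that $f'$ is a general element of $V_1$. It defines a one-nodal curve, and $\{h'=0\}$ is tangent to one of its branches at $x_1$. In suitable local coordinates $f'=uv$ and $h'$ has linear part $u$. The critical value of $f'+th'$ near $x_1$ is then $O(t^3)$. Thus $\xi_1$ and $\eta_1$ vanish at $t=0$, and their product vanishes to order at least three. It follows that $F$ vanishes on the pencil to order at least $m_1'(s)$ at $t=0$. It vanishes to order at least $m_2(s)$ at $t=\infty$, because $h'\in V_2$.
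\end{proof}

\section{Vanishing along the diagonals}\label{sec:sym}

We now bound the integer $\mu$ of Lemma \ref{lem:diagonal} from above. For $\mu\geq 0$, we say that $(d,\mu)$ is \emph{$(g,n)$-effective} if there are integers $c,k_1,\dots,k_r$ with the following property. For a general pointed curve $(C,p_1,\dots,p_r)$ of genus $g$, the bundle $L=K_C^{c}(\sum k_ip_i)$ has degree $d$, and $L^{\boxtimes n}$ has a nonzero symmetric section vanishing to order at least $\mu$ along all diagonals. By semicontinuity, the same then holds for every smooth pointed curve.

The first bound comes from the classical test curves of divisors subordinate to a pencil, cf. \cite[Chapter VIII]{ACGH} and \cite{Ko}.

\begin{lemma}\label{lem:pencil}
Let $2\leq n<g$ with $g+n$ odd. If $(d,\mu)$ is $(g,n)$-effective, then
\[ d\geq\frac{(n-1)(3g+n-1)}{g+n-1}\,\mu. \]
\end{lemma}

\begin{proof}
Let $e=(g+n+1)/2$ and let $C$ be general. By Brill--Noether theory, the locus $C^1_e\subset C^{(e)}$ of divisors that move has pure dimension $n$. The divisors $x+C^{(e-1)}$ are ample, so any $n$ distinct points of $C$ are contained in some $D\in C^1_e$. Those $D$ for which $|D|$ has a base point, has dimension at least two, or is not simply branched form a subset of dimension less than $n$. This follows from the Brill--Noether theorem and from counting branch points. Hence $n$ general points lie in a fiber of a simply branched cover $C\to\pp^1$ of degree $e$.

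Let $\Gamma\subset C^n$ be the closure of the set of $n$-tuples of distinct points in a fiber. The cover has full symmetric monodromy, so $\Gamma$ is an irreducible curve through a general point of $C^n$. If $N$ is its degree over each factor, it meets each diagonal with total multiplicity $2(e+g-1)N/(e-1)$. Therefore $nNd\geq\mu\binom n2\cdot 2(e+g-1)N/(e-1)$, which is the claim.
\end{proof}

We refine this by degenerating to nodal curves, as is done for symmetric squares in \cite{CK,Ro}.

\begin{lemma}\label{lem:nodal}
Let $(d,\mu)$ be $(g,n)$-effective, with $c$ and $k_i$ as above. Let $C$ be a general curve of genus $g-k\geq2$ with general points $p_i$ and $y_1,z_1,\dots,y_k,z_k$, and set
\[ L=K_C^c\Big(c\sum(y_j+z_j)+\sum k_ip_i\Big). \]
Then $L^{\boxtimes n}$ has a nonzero symmetric section vanishing to order at least $\mu$ along the diagonals and along the loci $\{x_1=y_j,\ x_2=z_j\}$. In particular, $(d,\mu)$ is $(g-k,n)$-effective.
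\end{lemma}

\begin{proof}
Glue $y_j$ to $z_j$ for all $j$, and choose a smoothing over a discrete valuation ring with regular total space. After scaling, the given section on the generic fiber of the $n$-fold fiber product extends to a section that is nonzero on the integral special fiber. We pull it back to $C^n$. The vanishing along the diagonals is preserved.

Consider a point where $x_1=x_2$ is a node and the other $x_l$ are smooth points. Near it, the fiber product is the product of a smooth variety with the quadric cone $u_1v_1=u_2v_2$, and the diagonal is given by the plane $u_1=u_2$, $v_1=v_2$. If a function vanishes to order $\mu$ along this plane, so do its homogeneous components in $u_1,v_1,u_2,v_2$. A divisor of bidegree $(l,l)$ on $\pp^1\times\pp^1$ contains a line at most $l$ times, so all nonzero components have degree at least $\mu$. Restricting to the branch $v_1=u_2=0$ gives the vanishing along $\{x_1=y_j,\ x_2=z_j\}$.
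\end{proof}

\begin{proposition}\label{prop:sym}
If $(d,\mu)$ is $(13,7)$-effective, then $d\geq14\mu$. If it is $(14,5)$-effective, then $56d\geq583\mu$.
\end{proposition}

\begin{proof}
In the first case $(d,\mu)$ is $(12,7)$-effective by Lemma \ref{lem:nodal}, and Lemma \ref{lem:pencil} applies.

In the second case, apply Lemma \ref{lem:nodal} with $k=4$ and let $y_1,\dots,y_4$ tend to a single general point $y$. We obtain a nonzero symmetric section on $C^5$, with $C$ of genus $10$, vanishing to order at least $\mu$ along the diagonals and along the four loci $\{x_1=y,\ x_2=z_j\}$. Let $t$ be its order along the divisors $x_l=y$, and divide by their $t$-th powers. This shows that $(d-t,\mu)$ is $(10,5)$-effective, so that
\begin{equation}\label{eq:t1}
d-t\geq\tfrac{68}{7}\mu
\end{equation}
by Lemma \ref{lem:pencil}. Now restrict the divided section to $x_1=y$. The result is a nonzero symmetric section on $C^4$. It vanishes to order at least $\mu$ along the diagonals and along $x_l=y$, and to order at least $\mu-t$ along each $x_l=z_j$. So $(d-t-\mu-4(\mu-t),\mu)$ is $(10,4)$-effective, hence $(9,4)$-effective, and Lemma \ref{lem:pencil} gives
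\begin{equation}\label{eq:t2}
d+3t-5\mu\geq\tfrac{15}{2}\mu.
\end{equation}
Adding three times \eqref{eq:t1} to \eqref{eq:t2} yields $4d\geq\frac{583}{14}\mu$.
\end{proof}

\section{Pointed curves in genus $12$, $13$ and $14$}\label{sec:main}

The general fiber of $\mbar_{g,n}\to\mbar_{g,n-1}$ is not rational, so uniruledness passes from $n$ to $n-1$. It is thus enough to prove Theorem \ref{thm1} for the largest $n$ in each genus. Throughout this section $k\in\{0,1,2\}$, and $s$ denotes a form of type $(a,b;c_1,\dots,c_n)$.

\subsection{Genus $12$}

\begin{lemma}\label{lem:12}
Let $s$ be a form on $\mo_{12,8-k}$, let $p\neq q$ be markings, and let $G$ be a term of weight $k$ involving neither of them. Then
\[ 2E(s)\geq c_p+c_q+2G(s). \]
\end{lemma}

\begin{proof}
Take a leading exponent along $B_p$ with $\alpha+\beta=m_p(s)$. The form $\bar s$ on $\mo_{11,9-k}$ given by Lemma \ref{lem:bridge} has $E(\bar s)=E(s)-c_p+m_p(s)$. By Proposition \ref{prop:11},
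\[ E(s)-c_p+m_p(s)\geq m_q(s)+G(s). \]
Add to this the same inequality with $p$ and $q$ exchanged.
\end{proof}

\begin{proposition}
The moduli space $\mbar_{12,8}$ is uniruled.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:12} with $k=0$, every symmetric form on $\mo_{12,8}$ satisfies $12a-82b+7c\geq0$. The left hand side equals $-1$ at $(13,2,1)$, so Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Genus $13$}

\begin{lemma}\label{lem:13}
Let $s$ be a form on $\mo_{13,7-k}$, let $i$ be a marking, and let $G$ be a term of weight $k$ not involving $i$. Then
\[ E(s)-c_i+\tfrac12m_i(s)\geq G(s). \]
\end{lemma}

\begin{proof}
Take a leading exponent along $B_i$ with $\alpha+\beta=m_i(s)$. The resulting form $\bar s$ on $\mo_{12,8-k}$ has
\[ c_y+c_z=2b+m_i(s),\qquad E(\bar s)=E(s)-c_i+b+m_i(s). \]
Apply Lemma \ref{lem:12} to $\bar s$ with $\{p,q\}=\{y,z\}$.
\end{proof}

\begin{proposition}
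The moduli space $\mbar_{13,7}$ is uniruled.
\end{proposition}

\begin{proof}
For a form $s$ on $\mo_{13,6}$, Lemma \ref{lem:13} gives
\[ E(s)-c_1+\tfrac12m_1(s)\geq m_2(s),\qquad E(s)-c_2+\tfrac12m_2(s)\geq m_1(s). \]
Twice the first inequality plus the second implies $3E(s)\geq2c_1+c_2$.

Now take a symmetric form of type $(a,b,c)$ on $\mo_{13,7}$ with $c>0$, and apply this to the form of Lemma \ref{lem:diagonal}. It has $c_1=2c+\mu$ and $E=12a-81b+7c+\mu$, so that
\[ 36a-243b+16c+\mu\geq0. \]
If $\mu\geq0$, then $(24c,\mu)$ is $(13,7)$-effective. Hence $\mu\leq\frac{12}7c$ in all cases, by Proposition \ref{prop:sym}. We conclude that $36a-243b+\frac{124}7c\geq0$. The left hand side equals $-\frac27$ at $(13,2,1)$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Genus $14$}
Here we need the weighted multiplicities $m_i'$.

\begin{lemma}\label{lem:14}
Every form $s$ on $\mo_{14,4}$ satisfies $7E(s)\geq5c_1+2c_2$.
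\end{lemma}

\begin{proof}
Let $i\neq j$ be markings and put $R=E(s)-c_i$. Take a leading exponent along $B_i$ with $\alpha+2\beta=m_i'(s)$, and let $\bar s$ be the resulting form on $\mo_{13,5}$. Then $E(\bar s)=R+b+\alpha+\beta$, so that $E(\bar s)-c_z=R+\alpha$ and $E(\bar s)-c_y=R+\beta$. Lemma \ref{lem:13} with $k=2$, together with Lemma \ref{lem:bridge}, gives
\begin{align*}
R+\alpha+\tfrac12m_z(\bar s)&\geq m_y(\bar s)+m_j(s),\\
R+\beta+\tfrac12m_y(\bar s)&\geq m_z(\bar s)+m_j(s),\\
R+\beta+\tfrac12m_y(\bar s)&\geq m'_j(s).
\end{align*}
Add these with coefficients $2,1,3$. The multiplicities of $\bar s$ cancel, and by \eqref{eq:mm} we get
\[ 6(E(s)-c_i)+2m_i'(s)\geq3m_j(s)+3m_j'(s)\geq5m_j'(s). \]
Five times this inequality for $(i,j)=(1,2)$, plus twice the one for $(i,j)=(2,1)$, reads
\[ 42E(s)-30c_1-12c_2\geq21m_2'(s)\geq0.\qedhere \]
\end{proof}

\begin{proposition}
The moduli space $\mbar_{14,5}$ is uniruled.
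\end{proposition}

\begin{proof}
Take a symmetric form of type $(a,b,c)$ on $\mo_{14,5}$ with $c>0$. The form of Lemma \ref{lem:diagonal} has $c_1=2c+\mu$ and $E=12a-80b+5c+\mu$. By Lemma \ref{lem:14},
\[ 84a-560b+23c+2\mu\geq0. \]
Proposition \ref{prop:sym} with $d=26c$ gives $\mu\leq\frac{1456}{583}c$. Hence
\[ 84a-560b+\Big(23+\frac{2912}{583}\Big)c\geq0. \]
The left hand side equals $-5+\frac{2912}{583}=-\frac3{583}$ at $(13,2,1)$, and Lemma \ref{lem:criterion} applies.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Bound on the Kodaira dimension of $\mbar_{12,9}$}\label{sec:nine}

Theorem \ref{thm2} will follow from the next inequality.

\begin{proposition}\label{prop:nine}
Every symmetric form of type $(a,b,c)$ on $\mo_{12,9}$ satisfies $12a-82b+8c\geq0$.
\end{proposition}

Fix such a form $s$ and set $\nu=-(12a-82b+8c)$. Let $C$ be a very general curve of genus $8$ with very general points $y_1,z_1,\dots,y_4,z_4$ and $x_5,\dots,x_9$. For $i=1,\dots,4$, join $y_i$ and $z_i$ by a rational bridge carrying $x_i$. This gives a point
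\[ p\in B_1\cap B_2\cap B_3\cap B_4\subset\mo_{12,9} \]
without automorphisms. In the rest of this section the indices $i,j,k,l$ lie in $\{1,2,3,4\}$.

The space $U=H^0(K_C-x_5-\dots-x_9)$ has dimension three. Let $\sigma_j\in U$ span the line of differentials vanishing at $y_j$ and $z_j$. Any three of the $\sigma_j$ are independent, so we can scale them in such a way that
\begin{equation}\label{eq:sigma}
\sigma_1+\sigma_2+\sigma_3+\sigma_4=0.
\end{equation}

\subsection{Four pencils through a point}
Let $C_j$ be the curve of arithmetic genus $11$ obtained from $C$ by gluing $y_i$ and $z_i$ to a node $n_i$, for the three indices $i\neq j$. By a theorem of Barros \cite{Ba}, every component of the universal Severi variety of three-nodal hyperplane sections of K3 surfaces of genus $11$ dominates the moduli space of genus $8$ curves with three pairs of points. Hence $C_j\in|H|$ on a very general K3 surface $(S_j,H)$, and $C_j$ is general in its component of the Severi variety.

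The curves in $|H|$ through the three nodes form a $\pp^8$ and cut out the complete canonical system on $C$. Those that also pass through $x_5,\dots,x_9,y_j,z_j$ form a pencil $\Gamma_j$, corresponding to $\sigma_j$. We mark it at these ten base points, with $x_i=n_i$.

\begin{lemma}\label{lem:normal}
The pencil $\Gamma_j$, followed by $\theta_j$, defines an unramified map $\gamma_j\colon\pp^1\to\mo_{12,9}$ through $p$ with normal bundle $\OO^{39}\oplus\OO(-1)^2$. The line bundle of $s$ has degree $-\nu$ on $\gamma_j$.
\end{lemma}

\begin{proof}
The tangent space to the Severi variety of $S_j$ at $C_j$ is $H^0(K_C)$. The first order motion of the nodes is given by evaluation at the six points $y_i,z_i$ with $i\neq j$, which is surjective. So the nodes are three general points of $S_j$, and by (b) the curves in our $\pp^8$ that are worse than nodal form a set of dimension at most six. The other seven points are general on $C$, so $\Gamma_j$ is a general line through $C_j$ in this $\pp^8$. Thus all its members are nodal, and its general member is general in $|H|$.

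We get a map $\phi\colon\Gamma_j\to\mo_{11,10}$. The ten points impose independent conditions on $|H|$, so $\phi$ deforms along with the surface and the points. By (a) and generic smoothness, these deformations generate $\phi^*T$ at a general point, where $T$ is the tangent bundle. So $\phi^*T$ has no negative summand. Its degree is $-(13\cdot12-2\cdot84+10)=2$, and it receives a nonzero map from $T_{\pp^1}=\OO(2)$. Therefore $\phi$ is unramified with trivial normal bundle. The normal bundle of $\theta_j$ restricts to $\OO(-1)^2$, and the extension splits. The last assertion follows from \eqref{eq:pullback} and (c).
\end{proof}

Let $\tau_j\in T_p\mo_{12,9}$ be the tangent vector of $\gamma_j$ at the member $C_j$. Let $F$ be the lowest order term of $s$ at $p$, a nonzero homogeneous polynomial on this tangent space. We write $\xi_j,\eta_j$ also for the differentials of these functions at $p$.

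\begin{lemma}\label{lem:monomials}
There are linear coordinates $t,w_1,\dots,w_{39},\xi_j,\eta_j$ on $T_p\mo_{12,9}$, with $\tau_j$ on the $t$-axis, such that every monomial $t^rw^I\xi_j^\alpha\eta_j^\beta$ of $F$ satisfies $\alpha+\beta\geq r+\nu$.
\end{lemma}

\begin{proof}
Let $X$ be the formal neighborhood of the unramified curve $\gamma_j$ and let $N$ be its normal bundle. We have $H^1(\operatorname{Sym}^mN^*\otimes\OO(e))=0$ for all $m,e\geq0$. Hence line bundles on $X$ are classified by their degree, and the two sections of $\OO_{\pp^1}(1)$ lift to $X$, giving a retraction $X\to\pp^1$. For the same reason, a basis of the summand $\OO^{39}\subset N^*$ lifts to functions $w_1,\dots,w_{39}$. The two branches of the boundary that cut out $B_j$ have degree $-1$, so their equations $\xi_j,\eta_j$ are sections of $\OO_X(-1)$. These data identify $X$ with the formal neighborhood of the zero section of $N$. Thus
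\[ s=\sum s_{I\alpha\beta}\,w^I\xi_j^\alpha\eta_j^\beta,\qquad s_{I\alpha\beta}\in H^0(\pp^1,\OO(\alpha+\beta-\nu)). \]
In an affine coordinate $t$ centered at $C_j$, each $s_{I\alpha\beta}$ is a polynomial of degree at most $\alpha+\beta-\nu$.
\end{proof}

\subsection{The tangent directions}
Fix local coordinates $u$ at $y_i$ and $v$ at $z_i$ on $C$, and use them to evaluate differentials at these points. Fix also an equation $f$ of $C_j$ and a nonzero holomorphic two-form $\Omega_j$ on $S_j$. For $i\neq j$, extend $u,v$ to coordinates on $S_j$ at $n_i$, and trivialize $H$, so that $f=uv$. Define $M_{ji}\neq0$ by
\[ \Omega_j(n_i)=M_{ji}^{-1}\,du\wedge dv, \]
and set $M_{jj}=0$. A section $h$ of $H$ gives the differential $\operatorname{Res}(h\Omega_j/f)$ on $C$. If $h$ vanishes at $n_i$, with linear part $h_uu+h_vv$, then for a fixed sign convention this differential has the values
\begin{equation}\label{eq:values}
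h_u/M_{ji}\ \text{ at } y_i,\qquad -h_v/M_{ji}\ \text{ at }z_i.
\end{equation}

Write $\Gamma_j$ as $f+th$, where $h$ induces $\sigma_j$, and normalize $\tau_j=\partial/\partial t$. Modulo $t^2$ and up to a unit, $f+th$ factors near $n_i$ as a product of deformations of $u$ and $v$ whose values at $n_i$ are $th_v$ and $th_u$. Ordering $\xi_i,\eta_i$ as the coordinates $u,v$ of the marked point, we get
\[ \big(\xi_i(\tau_j),\eta_i(\tau_j)\big)=(h_v,h_u)=M_{ji}\big(-\sigma_j(z_i),\,\sigma_j(y_i)\big). \]
The outer equality also holds for $i=j$, where both sides vanish. It follows that $\xi_i$ and $\eta_i$ vanish on $\sum_jt_j\tau_j$ if and only if $\sum_jt_jM_{ji}\sigma_j$ is a multiple of $\sigma_i$. By \eqref{eq:sigma}, this condition defines the line
\begin{equation}\label{eq:lines}
L_i=\{[t]\in\pp^3 : M_{ji}t_j\text{ takes the same value for all } j\neq i\},
\end{equation}
which passes through the $i$-th coordinate point $P_i$.

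\begin{lemma}\label{lem:skew}
The matrix $M=(M_{ji})$ is invertible. After rescaling the forms $\Omega_j$, it is skew-symmetric.
\end{lemma}

\begin{proof}
The Wahl map $\bigwedge^2H^0(\omega)\to H^0(\Omega^1\otimes\omega^2)$ of a general curve is injective in genus $8$ and is not injective in genus $9$, by Ciliberto and Miranda \cite{CM}. The sheaf of K\"ahler differentials of a nodal family is flat over the base. So by specialization there is a nonzero element $\zeta_k$ in the kernel for the genus $9$ curve $C/(y_k\sim z_k)$, and it does not lie in $\bigwedge^2H^0(K_C)$. We regard $\zeta_k$ as a skew bidifferential on $C\times C$. It has a simple pole along $\{y_k\}\times C$, whose residue is a nonzero differential on $C$. Set
\[ W_{ki}=\zeta_k(y_i,z_i)\quad(i\neq k),\qquad W_{kk}=0. \]
The kernel containing $\zeta_k$ depends only on $(C,y_k,z_k)$, so for general choices $W_{ki}\neq0$ whenever $i\neq k$.

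We claim that $W$ is invertible for general choices. Let $y_2$ tend to $y_1$, keeping the other points and $\zeta_1,\zeta_3,\zeta_4$ fixed. Since $(C,y_1,z_2)$ is general, $\zeta_2$ can be chosen to vary holomorphically with nonzero limit. Then $W_{12}$ and $W_{21}$ acquire simple poles, and all other entries stay bounded. The term $W_{12}W_{21}W_{34}W_{43}$ is the only one in $\det W$ with a double pole, which proves the claim.

Next we show that
\begin{equation}\label{eq:residue}
\sum_iM_{ji}W_{ki}=0\qquad\text{for } j\neq k.
\end{equation}
View $\zeta_k$ as an element of $\bigwedge^2H^0(\omega_{C_j})$. Lift it to $\sum_rh_r\wedge h_r'\in\bigwedge^2H^0(S_j,H)$, where all $h_r,h'_r$ vanish at the two nodes $n_i$ with $i\neq j,k$. Consider
\[ \vartheta=\sum_r(h_r\,dh_r'-h_r'\,dh_r)\in H^0(S_j,\Omega^1_{S_j}(2H)). \]
Its image in $\Omega^1_{C_j}(2H)$ vanishes away from these two nodes. In particular it vanishes near $n_k$. On the complement of the two nodes in $C_j$ we can therefore write $\vartheta=\rho\,df$, for a section $\rho$ of $H$. The meromorphic differential $\operatorname{Res}(\rho\,\Omega_j/f)$ on $C$ is regular away from the preimages of the nodes, and its residues at $y_k$ and $z_k$ cancel. At $n_i$ with $i\neq j,k$, formula \eqref{eq:values} gives
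\[ \vartheta=A(u\,dv-v\,du)+\text{higher order terms},\qquad A=-M_{ji}^2W_{ki}. \]
So $\rho$ tends to $A$ on the branch $v=0$ and to $-A$ on the branch $u=0$. The residues at $y_i$ and $z_i$ are then both equal to $A/M_{ji}=-M_{ji}W_{ki}$. The residue theorem yields \eqref{eq:residue}.

Thus $MW^{T}$ is diagonal. As $W$ is invertible and no row of $M$ is zero, the diagonal entries are nonzero, and $M$ is invertible. By \eqref{eq:residue}, every principal $3\times3$ submatrix of $M$ has a nonzero kernel. This means that
\[ M_{ij}M_{jl}M_{li}+M_{ji}M_{lj}M_{il}=0 \]
for distinct $i,j,l$. Rescaling $\Omega_j$ rescales the $j$-th row, so we can arrange that $M_{j1}=-M_{1j}$ for $j=2,3,4$. The identity with $i=1$ then gives $M_{jl}=-M_{lj}$.
\end{proof}

\subsection{The inequality}
From now on $M$ is taken to be skew-symmetric.

\begin{proof}[Proof of Proposition \ref{prop:nine}]
Choose a vector $\tau_0$ with $F(\tau_0)\neq0$. Let $\Phi$ be the homogeneous part of highest degree, say $e$, of the nonzero polynomial $F(\tau_0+t_1\tau_1+\dots+t_4\tau_4)$.

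Fix $j$. Under this substitution, the coordinates $w_1,\dots,w_{39},\xi_j,\eta_j$ of Lemma \ref{lem:monomials} become affine functions of the three variables $t_i$ with $i\neq j$. The linear parts of $\xi_j$ and $\eta_j$ are independent and cut out $L_j$. Complete them to a basis by a linear form $w$ in these three variables. By Lemma \ref{lem:monomials}, our polynomial is a combination of monomials $t_j^rw^m\xi_j^\alpha\eta_j^\beta$ with $\alpha+\beta\geq r+\nu$. The same is true of $\Phi$, with $\xi_j,\eta_j$ replaced by their linear parts. Each monomial of $\Phi$ therefore has
\[ m+2(\alpha+\beta)=e+\alpha+\beta-r\geq e+\nu. \]
So $\Phi$ vanishes to order at least $e+\nu$ on every smooth curve germ in $\pp^3$ that is tangent to $L_j$ at $P_j$.

We now find a quartic curve with all four tangencies. For distinct $i,j,k$, let
\[ Q_{ijk}=M_{ij}t_it_j+M_{jk}t_jt_k+M_{ki}t_kt_i. \]
These quadrics vanish at $P_1,\dots,P_4$, and they have no other common zero. Indeed, at a common zero with $t_k=0$ we have $t_it_j=0$ for all distinct $i,j\neq k$, so it is a coordinate point. At a common zero with no vanishing coordinate we would have $M_{ij}t_it_j=r_j-r_i$ for all $i,j$, where $r_j=M_{1j}t_1t_j$. Then $M$ would have rank at most two, contradicting Lemma \ref{lem:skew}.

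The differential of $Q_{ijk}$ at $P_i$ is $M_{ki}t_k-M_{ji}t_j$, and its differential at $P_l$ is zero for $l\notin\{i,j,k\}$. By \eqref{eq:lines}, the differentials at $P_i$ cut out exactly $L_i$. Two general linear combinations of the $Q_{ijk}$ therefore meet in a quartic curve that is smooth at each $P_i$, with tangent line $L_i$. As the base locus is finite, no component of this curve lies in $\{\Phi=0\}$. B\'ezout's theorem gives $4e\geq4(e+\nu)$, that is, $\nu\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $12a-82b+8c$ vanishes at $(13,2,1)$ and is positive at $(1,0,0)$. By Proposition \ref{prop:nine} and Lemma \ref{lem:criterion}, the space $\mbar_{12,9}$ is not of general type. The spaces $\mbar_{12,n}$ are uniruled for $n\leq8$ by Theorem \ref{thm1}. They are of general type for $n=10$ by \cite[Theorem 1.2]{Ka}, and hence for all $n\geq10$ by \cite[Theorem 2.4]{Lo}.
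\end{proof}

\end{document}
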